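# A short proof of the Gao–Jing vertex representation of the quantum toroidal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Jing showed that $U_q(\mathfrak{sl}_{N,tor})$ acts on the basic $\widehat{\mathfrak{gl}}_N$-module, irreducibly for generic parameters. We give a short, self-contained proof. The only commutation rule computed is that a certain substitution multiplies a power series by a linear factor. The relations involving Cartan currents follow formally from the exchange factors of the root currents. All Serre relations follow from one three-term cancellation, without clearing denominators.

## 1. Introduction

### Known proofs

Frenkel and Jing [FJ] constructed the level-one vertex representations of simply-laced quantum affine algebras. Saito [S] constructed toroidal analogues, and deduced their generic irreducibility from that of the Frenkel–Jing module. Gao and Jing [GJ, Theorems 3.2 and 3.11] realized the toroidal action with $N$ orthogonal bosons. This is the theorem proved here.

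The proof in [GJ] computes the Cartan–Cartan, Cartan–root and root–root products separately. It then treats the Serre relations in five cases for $e$ and five for $f$, reducing each to an identity quoted from Jing.

The most economical verification I know is Jing's [J], for symmetric Cartan matrices and without the parameter $d$; see also [CJKT]. It obtains the Cartan relations from commutators of modes and quotes $[e_i,f_i]$ from the rank-one case. It reduces the Serre relation to a polynomial identity by clearing denominators.

That last reduction needs care, because the terms are expanded in different regions and multiplication by a polynomial can kill a formal distribution. Ding and Jing [DJ] prove the polynomial identity and its equivalence with a distribution identity of Enriquez. In the wheel-condition method [FJMM, §3], one checks a rational identity and then checks the delta-function terms.

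### What is new

The contribution is a proof that removes the following steps.

1. **No commutator with a Cartan current is computed.** Exchange factors are multiplicative, and each Cartan current is a normal product of two root currents. This gives the Cartan relations at once.
2. **The Serre relation needs no clearing of denominators and no delta-function analysis.** Formula (10) rewrites its scalar factor, as a formal series, in a visibly symmetric form. It covers $e$ and $f$, both orientations of an edge, and the affine node.
3. **No representation-theoretic result is quoted.** In particular, irreducibility uses neither the Frenkel–Jing theorem nor the structure theorem for Heisenberg modules.

The proof gives the action for every $q\ne0,\pm1$. It also shows that the irreducibility condition of [GJ] is necessary, and it corrects a sign in their statement.

Two ingredients are classical and are reproved below. One is the description of vertex operators by substitutions, with the resulting product rule [K, Chapter 14]. The other is the fusion identity (8), which is the usual tool for computing $[e_i,f_i]$ [FJ].

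## 2. Statement

Fix $N\ge3$, $d\in\mathbb C^\times$ and $q\in\mathbb C\setminus\{0,\pm1\}$. Put $p=d^{-N}$ and choose square roots $c=q^{1/2}$ and $p^{1/2}$. Write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\delta(x)=\sum_{n\in\mathbb Z}x^n$.

The indices $i,j,k,l$ lie in $\mathbb Z/N$. Let $P$ be the lattice with orthonormal basis $\epsilon_k$, and let $Q$ be the sublattice spanned by the $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Set

$$
a_{ij}=(\alpha_i,\alpha_j),\qquad m_{ij}=\delta_{i,j+1}-\delta_{j,i+1},\qquad
g_{ij}(x)=\frac{q^{a_{ij}}d^{m_{ij}}x-1}{d^{m_{ij}}x-q^{a_{ij}}}.
$$

### The algebra

The algebra $U_q(\mathfrak{sl}_{N,tor})$ is generated by the coefficients of $x_i^+(z)=e_i(z)$ and $x_i^-(z)=f_i(z)$, elements $h_{i,n}$ ($n\neq0$), invertible elements $k_i$, and an invertible central element. The central element will act by the scalar $c$, so we denote it by $c$. Put

$$
k_i^\pm(z)=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{n>0}h_{i,\pm n}z^{\mp n}\Big).
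$$

The relations are as follows.

**(R1)** $[k_i^\pm(z),k_j^\pm(w)]=0$.

**(R2)** $k_i^+(z)k_j^-(w)=\dfrac{g_{ij}(c^2z/w)}{g_{ij}(c^{-2}z/w)}\,k_j^-(w)k_i^+(z)$, expanded in $w/z$.

**(R3)** With expansions in $(w/z)^{\pm1}$,
$$
k_i^\pm(z)e_j(w)=g_{ij}(c^{\pm1}z/w)\,e_j(w)k_i^\pm(z),\qquad
k_i^\pm(z)f_j(w)=g_{ij}(c^{\mp1}z/w)^{-1}f_j(w)k_i^\pm(z).
$$

**(R4)** $[e_i(z),f_j(w)]=\dfrac{\delta_{ij}}{q-q^{-1}}\Big(\delta(c^2w/z)k_i^+(cw)-\delta(c^{-2}w/z)k_i^-(cz)\Big)$.

**(R5)** $(d^{m_{ij}}z-q^{\pm a_{ij}}w)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm a_{ij}}d^{m_{ij}}z-w)\,x_j^\pm(w)x_i^\pm(z)$. If $a_{ij}=0$, then $[x_i^\pm(z),x_j^\pm(w)]=0$.

**(R6)** If $a_{ij}=-1$, the following expression is antisymmetric in $z_1,z_2$:
$$
x_i^\pm(z_1)x_i^\pm(z_2)x_j^\pm(w)-[2]\,x_i^\pm(z_1)x_j^\pm(w)x_i^\pm(z_2)+x_j^\pm(w)x_i^\pm(z_1)x_i^\pm(z_2).
$$

These are [GJ, (1.3)–(1.13)]. In their notation $g_{ij}(x)=\theta_{a_{ij}}(d^{m_{ij}}x)$, and we have used $\theta_{-a}(x)=\theta_a(1/x)=\theta_a(x)^{-1}$.

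### The operators

Let $S=\mathbb C[\epsilon_k(-n):k\in\mathbb Z/N,\ n>0]$ and $V=S\otimes\mathbb C[Q]$. For $n>0$, let $\epsilon_k(-n)$ act by multiplication and put $\epsilon_k(n)=n\,\partial/\partial\epsilon_k(-n)$.

Fix a bimultiplicative map $\chi:Q\times Q\to\{\pm1\}$ with $\chi(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. The signs $\chi_{ij}=\chi(\alpha_i,\alpha_j)$ then satisfy $\chi_{ii}=-1$ and $\chi_{ji}=(-1)^{a_{ij}}\chi_{ij}$. Define

$$
e_\alpha e^\gamma=\chi(\alpha,\gamma)e^{\alpha+\gamma},\qquad z^\mu e^\gamma=z^{(\mu,\gamma)}e^\gamma .
$$

Put $\lambda_i=\rho_i=\sigma_i=p^{1/2}d^i$ for $1\le i\le N-1$, and $(\lambda_0,\rho_0,\sigma_0)=(p^{-1/2},p^{1/2},1)$. We use only the following properties, which hold for every $i\in\mathbb Z/N$:

$$
\lambda_{i+1}=d\rho_i,\qquad \sigma_i^2=\lambda_i\rho_i. \tag{1}
$$

Define

$$
\begin{aligned}
\beta_i(n)&=c^{|n|}\lambda_i^{-n}\epsilon_i(n)-c^{-|n|}\rho_i^{-n}\epsilon_{i+1}(n),\\
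X_i^\pm(z)&=\exp\Big(\pm\sum_{n>0}\frac{c^{\mp n}}n\beta_i(-n)z^n\Big)
\exp\Big(\mp\sum_{n>0}\frac{c^{\mp n}}n\beta_i(n)z^{-n}\Big)
e_{\pm\alpha_i}(\lambda_iz)^{\pm\epsilon_i}(\rho_iz)^{\mp\epsilon_{i+1}},\\
K_i^\pm(z)&=q^{\pm\alpha_i}\exp\Big(\pm\sum_{n>0}\frac{q^n-q^{-n}}n\beta_i(\pm n)z^{\mp n}\Big),
\end{aligned}\tag{2}
$$

and set $E_i(z)=\sigma_izX_i^+(z)$ and $F_i(z)=\sigma_izX_i^-(z)$.

These are the operators $E_i,F_i,K_i^\pm$ of [GJ, §3]. Indeed, their $X_{ij}(r,z)$ attaches the argument $z$ to $\epsilon_i$ and the argument $p^rz$ to $\epsilon_j$, and has scalar prefactor $p^{r/2}z$. The constants $\lambda_i,\rho_i,\sigma_i$ record these scalings.

> **Theorem.**
>
> **(a)** The assignment $e_i(z)\mapsto E_i(z)$, $f_i(z)\mapsto-F_i(z)$, $k_i^\pm(z)\mapsto K_i^\pm(z)$, with the central element acting by $q^{1/2}$, defines a representation of $U_q(\mathfrak{sl}_{N,tor})$ on $V$.
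>
> **(b)** Suppose $q$ is not a root of unity. Then $V$ is irreducible if and only if neither $pq^N$ nor $pq^{-N}$ is a root of unity.

Thus $k_i$ acts by $q^{\alpha_i}$ and $h_{i,n}$ by $\frac{[n]}n\beta_i(n)$.

**The sign.** The statement in [GJ] has $f_i\mapsto F_i$. With their cocycle, which is our $\chi$, one has $e_{\alpha_i}e_{-\alpha_i}=-1$. Hence the coefficient of $z^{-1}w$ in $[E_i(z),F_i(w)]\,1$ is $-1$, whereas (R4) requires $+1$. The correction changes neither the image algebra nor its submodules.

## 3. Vertex operators as substitutions

We work in the commutative ring $\mathcal F=S\otimes\mathbb C[P]\supset V$. For $s\in\mathbb C^\times$ put

$$
H_k(u)=e^{\epsilon_k}\exp\Big(\sum_{n>0}\frac{\epsilon_k(-n)}nu^n\Big),\qquad
T_k^s(z)=z^{\epsilon_k}\exp\Big(-\sum_{n>0}\frac{s^n\epsilon_k(n)}nz^{-n}\Big).
$$

A *substitution* is a $\mathbb C[z^{\pm1}]$-algebra automorphism of $\mathcal F[z^{\pm1}]$ that translates the variables of $S$ by scalars and rescales the $e^\gamma$. Substitutions commute with each other.

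By Taylor's formula, $T_k^s(z)$ is the substitution $\epsilon_k(-n)\mapsto\epsilon_k(-n)-(s/z)^n$, $e^{\epsilon_k}\mapsto ze^{\epsilon_k}$. Therefore

$$
T_k^s(z)\big(H_l(u)\big)=(z-su)^{\delta_{kl}}H_l(u). \tag{3}
$$

The sign change $\chi_i:e^\gamma\mapsto\chi(\alpha_i,\gamma)e^\gamma$ is also a substitution. Here we extend $\chi(\alpha_i,\cdot)$ to $P=Q\oplus\mathbb Z\epsilon_0$ by $\chi(\alpha_i,\epsilon_0)=1$.

Consider operators $A(z)=m_A(z)T_A(z)$ that apply a substitution $T_A(z)$ and then multiply by an invertible series $m_A(z)\in\mathcal F[[z]]$. They form an abelian group under the *normal product*
$$
{:}AB{:}=m_Am_B\,T_AT_B.
$$
We use the same notation when the factors have different variables.

Put $\Phi_k^s(z)=H_k(sz)T_k^s(z)$. A *field* is an element of the subgroup generated by the $\Phi_k^s(az)$, for $a,s\in\mathbb C^\times$, and the $\chi_i$. In this group, definition (2) reads

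$$
X_i^+(z)=\chi_i\,\frac{\Phi_i^1(\lambda_iz)}{\Phi_{i+1}^{1/q}(\rho_iz)},\qquad
X_i^-(z)=\chi_i\,\frac{\Phi_{i+1}^1(\rho_iz)}{\Phi_i^{q}(\lambda_iz)}. \tag{4}
$$

By (3), any two fields satisfy
$$
T_A(z)\big(m_B(w)\big)=\langle A(z),B(w)\rangle\,m_B(w),
$$
where the *contraction* $\langle A(z),B(w)\rangle$ is a nonzero homogeneous rational function, expanded in $w/z$. It is multiplicative in each argument, and

$$
\langle\Phi_k^s(z),\Phi_l^{s'}(w)\rangle=(z-ss'w)^{\delta_{kl}}. \tag{5}
$$

Since substitutions are ring homomorphisms, the composition of fields is

$$
A_1(z_1)\cdots A_r(z_r)=\prod_{a<b}\langle A_a(z_a),A_b(z_b)\rangle\;{:}A_1(z_1)\cdots A_r(z_r){:}. \tag{6}
$$

When a normal product is applied to a vector, the exponents of all variables are bounded below. Each homogeneous component is therefore a Laurent polynomial. So we may multiply a normal product by any homogeneous scalar series, or set its variables equal to multiples of one another. In particular, it suffices to check relations on the scalar factors in (6).

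### The contractions of the root currents

By (4), node $i$ involves the two bosons $i$ and $i+1$. Since $N\ge3$, adjacent nodes share exactly one boson.

For adjacent $i,j$, let $Z,W$ be the arguments of $X_i(z),X_j(w)$ at the shared boson. Thus $(Z,W)=(\rho_iz,\lambda_jw)$ if $j=i+1$, and $(Z,W)=(\lambda_iz,\rho_jw)$ if $j=i-1$. In both cases (1) gives $Z/W=d^{m_{ij}}z/w$.

Put $t=q^{\mp1}$. By (4) and (5), each shared boson contributes one linear factor:

| | $\langle X_i^\pm(z),X_j^\pm(w)\rangle$ | $\langle X_i^\pm(z),X_j^\mp(w)\rangle$ |
|---|---|---|
| $i=j$ | $-\sigma_i^2(z-w)(z-t^2w)$ | $-\sigma_i^{-2}(z-qw)^{-1}(z-q^{-1}w)^{-1}$ |
| $a_{ij}=-1$ | $\chi_{ij}(Z-tW)^{-1}$ | $\chi_{ij}(Z-W)$ |
| $a_{ij}=0$ | $\chi_{ij}$ | $\chi_{ij}$ |

The *exchange factor* of two fields is the rational function
$$
R(A(z),B(w))=\frac{\langle A(z),B(w)\rangle}{\langle B(w),A(z)\rangle}.
$$
It is also multiplicative in each argument. The first column of the table gives the exchange factors $\frac{z-t^2w}{t^2z-w}$, $\frac{tZ-W}{Z-tW}$ and $1$. The second column always gives $1$. That is,

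$$
R\big(X_i^\pm(z),X_j^\pm(w)\big)=g_{ij}(z/w)^{\pm1},\qquad
R\big(X_i^\pm(z),X_j^\mp(w)\big)=1. \tag{7}
$$

## 4. Proof of (a)

Relation (R1) is clear from (2). The prefactors $\pm\sigma_iz$ matter only in (R4), so elsewhere we work with $X_i^\pm$.

### The quadratic relations

If two fields have exchange factor $1$ and polynomial contractions, they commute by (6). This proves (R4) for $i\ne j$, and (R5) for $a_{ij}=0$.

In the other cases of (R5), the linear factor on each side cancels the pole of the contraction, if there is one. Each side is then a polynomial times ${:}X_i^\pm(z)X_j^\pm(w){:}$. The two polynomials agree by (7).

### The commutator

Consider ${:}X_i^+(xz)X_i^-(z/x){:}$. By (2), its lattice part is $x^{2\alpha_i}$. In its exponents, $\beta_i(-n)z^n/n$ has coefficient $(x/c)^n-(c/x)^n$, and $\beta_i(n)z^{-n}/n$ has coefficient $(cx)^n-(cx)^{-n}$. Taking $x=c^{\pm1}$ gives

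$$
K_i^\pm(z)={:}X_i^+(c^{\pm1}z)\,X_i^-(c^{\mp1}z){:}. \tag{8}
$$

Since $\dfrac{zw}{(z-qw)(z-q^{-1}w)}=\sum_{n>0}[n](w/z)^n$ and $[-n]=-[n]$, the table gives

$$
[E_i(z),-F_i(w)]=\sum_{n\in\mathbb Z}[n]\Big(\frac wz\Big)^n{:}X_i^+(z)X_i^-(w){:}
=\frac{\delta(qw/z)-\delta(q^{-1}w/z)}{q-q^{-1}}\;{:}X_i^+(z)X_i^-(w){:}.
$$

By (8), the normal product equals $K_i^+(cw)$ at $z=qw$ and $K_i^-(cz)$ at $w=qz$. This proves (R4).

### The Cartan relations

Let $B$ be any field. The multiplier of $K_i^+$ is $1$, so $\langle B,K_i^+\rangle=1$. The substitution of $K_i^-$ is $q^{-\alpha_i}$, so $\langle K_i^-,B\rangle$ is a constant. In each case only one of the two contractions needs expanding, and (6) gives

$$
K_i^\pm(z)B(w)=R\big(K_i^\pm(z),B(w)\big)\,B(w)K_i^\pm(z),
$$

with $R$ expanded in $(w/z)^{\pm1}$. By (7), (8) and multiplicativity,

$$
\begin{gathered}
R\big(K_i^\pm(z),X_j^+(w)\big)=g_{ij}(c^{\pm1}z/w),\qquad
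R\big(K_i^\pm(z),X_j^-(w)\big)=g_{ij}(c^{\mp1}z/w)^{-1},\\
R\big(K_i^+(z),K_j^-(w)\big)=g_{ij}(c^2z/w)\,g_{ij}(c^{-2}z/w)^{-1}.
\end{gathered}
$$

These are (R3) and (R2).

### The Serre relations

Let $a_{ij}=-1$, and let $Z_1,Z_2,W$ be the arguments at the shared boson. Put

$$
\tau=t+t^{-1}=[2],\qquad \xi_r=(Z_r-tW)^{-1},\qquad \eta_r=(W-tZ_r)^{-1},
$$

where $\xi_r$ is expanded in $W/Z_r$ and $\eta_r$ in $Z_r/W$. By (6), the table and $\chi_{ij}\chi_{ji}=-1$, the expression in (R6) is a constant multiple of

$$
(Z_1-Z_2)\,\Sigma\;{:}X_i^\pm(z_1)X_i^\pm(z_2)X_j^\pm(w){:},\qquad
\Sigma=(Z_1-t^2Z_2)(\xi_1\xi_2+\tau\,\xi_1\eta_2+\eta_1\eta_2).
$$

The normal product is symmetric in $z_1,z_2$, so it suffices to show that $\Sigma$ is symmetric. With $\Omega=Z_1+Z_2-\tau W$, write the linear factor in three ways:

$$
\begin{aligned}
Z_1-t^2Z_2&=t\tau\,(Z_1-tW)-t^2\Omega\\
&=(Z_1-tW)+t\,(W-tZ_2)\\
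&=\tau\,(W-tZ_2)+\Omega .
\end{aligned}\tag{9}
$$

Use these on the three terms of $\Sigma$, in order. The terms become
$$
t\tau\xi_2-t^2\Omega\,\xi_1\xi_2,\qquad \tau\eta_2+t\tau\xi_1,\qquad \tau\eta_1+\Omega\,\eta_1\eta_2.
$$
Hence

$$
\Sigma=t\tau(\xi_1+\xi_2)+\tau(\eta_1+\eta_2)+\Omega\,(\eta_1\eta_2-t^2\xi_1\xi_2), \tag{10}
$$

which is symmetric. We used only $(Z_1-tW)\xi_1=1$ and $(W-tZ_2)\eta_2=1$, each within a single term. So (10) is an identity of formal series. This proves (R6), and with it (a). ∎

## 5. Proof of (b)

Fix $n\ne0$. The matrix $M(n)$ expressing the $\beta_i(n)$ in terms of the $\epsilon_k(n)$ is cyclic bidiagonal, so

$$
\det M(n)=c^{N|n|}\prod_i\lambda_i^{-n}-c^{-N|n|}\prod_i\rho_i^{-n}.
$$

By (1), $\prod_i\rho_i/\lambda_i=p$. The determinant therefore vanishes exactly when $q^{N|n|}p^n=1$. So all the $M(n)$ are invertible if and only if neither $pq^N$ nor $pq^{-N}$ is a root of unity.

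**Suppose all $M(n)$ are invertible.** Let $V'\ne0$ be a submodule. Since $[n]\neq0$, it is stable under all $\beta_i(n)$, hence under all $\epsilon_k(n)$.

The $k_i$ have distinct joint eigenvalues on the subspaces $Se^\gamma$, $\gamma\in Q$. Thus $V'$ contains a nonzero vector $fe^\gamma$ with $f\in S$. Differentiating $f$ down to a nonzero constant gives $e^\gamma\in V'$.

The lowest coefficient of $X_i^\pm(z)e^\gamma$ is a nonzero multiple of $e^{\gamma\pm\alpha_i}$. Hence $V'\supset\mathbb C[Q]$. Multiplying by the $\epsilon_k(-n)$, $n>0$, gives $V'=V$.

**Suppose $M(n)b=0$ for some $n\neq 0$ and some vector $b\ne0$.** The nonzero operator $\sum_kb_k\epsilon_k(-n)$ commutes with every $\beta_i(m)$, so by (2) it is a module endomorphism.

If $n>0$, it is multiplication by a linear form, and its image is a nonzero proper submodule. If $n<0$, it kills $1$, and its kernel is a nonzero proper submodule. In both cases $V$ is reducible. ∎
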